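\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\rr{{\mathbb R}}\def\zz{{\mathbb Z}}\def\cc{{\mathbb C}}
\def\e{{\rm e}}\def\i{{\rm i}}\def\d{{\rm d}}
\def\ac{{\rm ac}}\def\sp{{\rm sp}}\def\per{{\rm per}}\def\tr{{\rm tr}\,}
\def\Im{{\rm Im}\,}\def\Re{{\rm Re}\,}
\def\cJ{{\cal J}}\def\cD{{\cal D}}
\def\arccot{\mathop{\rm arccot}}
\begin{document}
\title{Conductance of long 1D samples: exact asymptotics\\ and the second Schr\"odinger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} Let $h=-\Delta+v$ act on $\ell^2(\zz_+)$, with an arbitrary potential $v$. Bruneau, Jak\v si\'c, Last and Pillet showed that the Landauer-B\"uttiker and Thouless conductances of the finite samples of $h$, taken over an energy interval, tend to zero precisely when the interval contains no absolutely continuous spectrum. We compute both conductances up to $o(1)$, over any Borel set of finite measure, in terms of Weyl functions. We also solve a problem posed by these authors on the measure of the spectra of periodic approximants. We then show that the integration over energy cannot be removed. Under every non-increasing envelope that is not square summable, there is a potential without absolutely continuous spectrum whose transfer matrices satisfy $\liminf_L\|T(L,E)\|=1$ for a.e.\ $E\in(-2,2)$. This disproves their Schr\"odinger Conjecture~II, with the optimal condition on the decay.
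\end{quote}

\section{Introduction}

This paper is about the charge current carried by a long one-dimensional sample, and about what this current reveals of the spectrum of the sample Hamiltonian. We work in the framework of Bruneau, Jak\v si\'c, Last and Pillet~\cite{BJLP2}. Given a potential $v:\zz_+\to\rr$, bounded or not, let $h$ be the operator
\[
(hu)(n)=-u(n+1)-u(n-1)+v(n)u(n),\qquad u(0)=0,
\]
on $\ell^2(\zz_+)$. The sample of length $L$ is described by the restriction $h_L$ of $h$ to $\{1,\dots,L\}$. Its transfer matrix is
\[
T(L,E)=\begin{bmatrix}v(L)-E&-1\\1&0\end{bmatrix}\cdots\begin{bmatrix}v(1)-E&-1\\1&0\end{bmatrix}.
\]
We write $\Sigma_\ac$ for the essential support of the absolutely continuous spectrum $\sp_\ac(h)$, and $|A|$ for the Lebesgue measure of $A$. Relations between sets of energies are understood modulo null sets.

Two currents are associated with a sample and a Borel set $A$ of energies:
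\[
\cJ_{\rm LB}(L,A)=\int_A\cD_{\rm LB}(L,E)\,\d E,\qquad
\cJ_{\rm Th}(L,A)=\frac1{2\pi}|\sigma_L\cap A|.
\]
In the Landauer-B\"uttiker current, $2\pi\cD_{\rm LB}(L,E)$ is the probability of transmission between two reservoirs attached to the sample. It vanishes outside $\Sigma_l\cap\Sigma_r$, where $\Sigma_{l/r}$ is the essential support of the absolutely continuous spectrum of the left/right reservoir. In the Thouless current, $\sigma_L$ is the spectrum of the operator $h_{\per,L}$ on $\ell^2(\zz)$ whose potential repeats $v(1),\dots,v(L)$ periodically. The conductances are these currents divided by $|A|$.

The main theorem of~\cite{BJLP2} concerns a bounded open interval $I\subset\Sigma_l\cap\Sigma_r$ and a sequence $L_j\to\infty$. It states that each of
\[
\int_I\|T(L_j,E)\|^{-2}\d E,\qquad \cJ_{\rm LB}(L_j,I),\qquad \cJ_{\rm Th}(L_j,I)
\]
tends to zero if and only if $I\cap\sp_\ac(h)=\emptyset$. The same dichotomy holds for the crystalline conductance~\cite{BJLP3} and for Jacobi matrices~\cite{BJLP4}. These results do not give the size of a non-vanishing current, and they leave two specific questions open.

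The first is raised in Remark~7 of~\cite[Section 1]{BJLP2}.
\begin{quote}
{\bf Problem.} Is it true for all $v$ and $I$ that $\limsup_{L\to\infty}|\sigma_L\cap I|\le|\sp_\ac(h)\cap I|$?
\end{quote}
This inequality is due to Last~\cite{La} for ergodic potentials, and Gesztesy and Simon~\cite{GS} proved a deterministic version on the whole line. On the half-line, the bound obtained in~\cite{BJLP2} is $C|\sp_\ac(h)\cap I|^{1/5}$.

The second question is whether the dichotomy holds energy by energy. Set
\[
{\mathfrak S}_0=\{E:\sup_L\|T(L,E)\|<\infty\},\qquad
{\mathfrak S}_1=\{E:\liminf_{L\to\infty}\|T(L,E)\|<\infty\}.
\]
One always has ${\mathfrak S}_0\subset\Sigma_\ac\subset{\mathfrak S}_1$, see~\cite{LS}. By~\cite{BJP}, ${\mathfrak S}_0$ and ${\mathfrak S}_1$ are, within $\Sigma_l\cap\Sigma_r$, the sets where $\liminf_L\cD_{\rm LB}>0$ and $\limsup_L\cD_{\rm LB}>0$, respectively. Avila~\cite{Av} showed that the first inclusion can be strict. Equality in the second is the following conjecture, formulated for Jacobi matrices in~\cite{BJLP4}.
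\begin{quote}
{\bf Schr\"odinger Conjecture II.} One always has $\Sigma_\ac={\mathfrak S}_1$. Equivalently, $\cD_{\rm LB}(L,E)\to0$ for a.e.\ $E\notin\Sigma_\ac$, whatever the reservoirs.
\end{quote}
It holds for ergodic potentials by Kotani theory. The general case is listed as open in the recently revised survey~\cite{BJLP4}.

To state our results, let $m_L(z)=\langle\delta_{L+1},(h^{(L)}-z)^{-1}\delta_{L+1}\rangle$, where $h^{(L)}$ is the restriction of $h$ to $\{L+1,L+2,\dots\}$. We write $m_L(E)$ for $m_L(E+\i0)$, so that $\Sigma_\ac=\{E:\Im m_0(E)>0\}$. For $\zeta,\zeta'$ in the upper half-plane $\cc_+$ put
\[
\rho(\zeta,\zeta')=\frac{|\zeta-\zeta'|^2}{4\,\Im\zeta\,\Im\zeta'}.
\]
The reservoirs enter through two points $\zeta_l(E),\zeta_r(E)\in\cc_+$, defined in~\eqref{zeta} below.

\begin{theorem}\label{main}
For any potential $v$, any reservoirs, and any Borel set $A$ with $|A|<\infty$, one has as $L\to\infty$
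\begin{align}
\cJ_{\rm LB}(L,A)&=\frac1{2\pi}\int_{A\cap\Sigma_\ac\cap\Sigma_l\cap\Sigma_r}
\frac{\d E}{1+\rho(\zeta_l(E),m_0(E))+\rho(m_L(E),\zeta_r(E))}+o(1),\label{LB}\\
\cJ_{\rm Th}(L,A)&=\frac1{\pi^2}\int_{A\cap\Sigma_\ac}\arccot\sqrt{\rho(m_0(E),m_L(E))}\;\d E+o(1).\label{Th}
\end{align}
If $L_j\to\infty$ and the shifts $v(L_j+\cdot\,)$ converge pointwise on $\zz_+$ to a potential $v_*$, then both currents converge along $(L_j)$. Their limits are obtained by replacing $m_L$ with the Weyl function $m_*$ of $v_*$.
\end{theorem}

\begin{theorem}\label{cons}
Let $v$ be any potential, $A$ a Borel set with $|A|<\infty$, and $L_j\to\infty$.
\begin{enumerate}[{\rm (a)}]
\item The following are equivalent, where {\rm(3)} is included only if $A\subset\Sigma_l\cap\Sigma_r$:
\[
\begin{array}{ll}
{\rm(1)}\ \ |A\cap\Sigma_\ac|=0;\qquad&{\rm(2)}\ \ \int_A\|T(L_j,E)\|^{-2}\d E\to0;\\[4pt]
{\rm(3)}\ \ \cJ_{\rm LB}(L_j,A)\to0;\qquad&{\rm(4)}\ \ \cJ_{\rm Th}(L_j,A)\to0.
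\end{array}
\]
\item $\lim_{L\to\infty}|\sigma_L\setminus\Sigma_\ac|=0$. In particular, $\limsup_{L\to\infty}|\sigma_L\cap A|\le|\Sigma_\ac\cap A|$.
\item If $|A\cap\Sigma_\ac|>0$, then $|\sigma_{L_j}\cap A|\to|\Sigma_\ac\cap A|$ if and only if $v(L_j+n)\to v(n)$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

Thus $\cD_{\rm LB}(L,\cdot)$ tends to zero locally in measure outside $\Sigma_\ac$. Our last result shows that it need not do so almost everywhere, and identifies the decay rate at which this begins.

\begin{theorem}\label{counter}
Let $w:\zz_+\to(0,\infty)$ be non-increasing.
\begin{enumerate}[{\rm (a)}]
\item If $\sum w(n)^2=\infty$, there is a potential with $|v|\le w$ and $v(n)\to0$ such that $\sp_\ac(h)=\emptyset$ while, for a.e.\ $E\in(-2,2)$,
\[
\liminf_{L\to\infty}\|T(L,E)\|=1\qquad\text{and}\qquad E\in\sigma_L\ \text{ for infinitely many }L.
\]
Moreover, for any reservoirs, $\limsup_L2\pi\cD_{\rm LB}(L,E)=1$ for a.e.\ $E\in(-2,2)\cap\Sigma_l\cap\Sigma_r$.
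\item If $\sum w(n)^2<\infty$, then $\Sigma_\ac={\mathfrak S}_1=[-2,2]$ for every potential with $|v|\le w$.
\end{enumerate}
\end{theorem}

{\bf Remark 1.} Formula~\eqref{LB} is Ohm's law for two Landauer resistances in series, one at each end of the sample. The same expression describes the incoherent addition of two scatterers~\cite{Bu}, and the limit of many repetitions of a fixed sample~\cite{BJLP1}. If $v(n)\to0$, Theorem~\ref{main} shows that both currents have limits as $L\to\infty$, with $m_*(-2\cos k)=\e^{\i k}$.

{\bf Remark 2.} For intervals, Theorem~\ref{cons}(a) is the theorem of~\cite{BJLP2}. Part~(b) solves the Problem, with $\Sigma_\ac$ in place of the possibly larger set $\sp_\ac(h)$. Part~(c) says exactly when the bound is attained. For instance, if $v$ is almost periodic, the symmetric difference of $\sigma_{L_j}$ and $\Sigma_\ac$ tends to zero in measure along any sequence of almost periods. The Jacobi case is treated at the end of Section~\ref{sec-Th}.

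{\bf Remark 3.} Theorem~\ref{counter}(a) disproves Schr\"odinger Conjecture~II. The choice $w(n)=(n\log(n+1))^{-1/2}$ gives a counterexample lying in $\ell^p$ for all $p>2$. Part~(b) is a direct consequence of the Deift-Killip theorem~\cite{DK,KS} and is included only to show that (a) is optimal.

{\bf Remark 4.} Theorem~\ref{main} rests on an equidistribution property of the transfer matrices, Theorem~\ref{equi}. Its proof uses an idea of Breimesser and Pearson~\cite{BP}, developed by Remling~\cite{Re}: cut $\Sigma_\ac$ into pieces on which $m_0$ is nearly constant, and compare the Weyl functions on the two sides of a distant site. Related results on the uniform distribution of phases appear in~\cite{FPP}, and on the convergence in measure of Schur functions in~\cite{Kh}. What we need beyond these is the joint distribution of the phase and of $m_L$.

{\bf Remark 5.} The potential of Theorem~\ref{counter} alternates between two kinds of stretches. The first has random signs and makes the transfer matrices large, as for the random decaying potentials of~\cite{KLS}. The second is a Wigner-von Neumann oscillation with a slowly drifting frequency. It moves a narrow spectral gap across an energy interval. Just before the gap reaches a given energy, all earlier growth at that energy is cancelled for a moment. Slow deformations are also central to~\cite{Av}, and potentials with drifting frequency are used for other purposes in~\cite{MTT,De}.

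Section~\ref{sec-form} expresses the two currents through the transfer matrix, and Section~\ref{sec-ac} describes the distribution of this matrix. Formula~\eqref{LB} is proven in Section~\ref{sec-LB}. The rest of Theorem~\ref{main} and Theorem~\ref{cons} are proven in Section~\ref{sec-Th}, and Theorem~\ref{counter} in Section~\ref{sec-counter}.

\section{The Landauer-B\"uttiker and Thouless formulas}\label{sec-form}

The group $G={\rm SL}(2,\rr)$ acts on $\cc_+$ by M\"obius maps, and these preserve the hyperbolic distance $d$. One has $\rho=\sinh^2(d/2)$ and, for $g\in G$,
\begin{equation}\label{hyp}
1+\rho(\zeta,\zeta')=\frac{|\bar\zeta-\zeta'|^2}{4\,\Im\zeta\,\Im\zeta'}=\frac{1+\cosh d(\zeta,\zeta')}2,
\qquad\|g\|^2=\e^{d(g\i,\i)}.
\end{equation}
We also write $d$ for the hyperbolic distance in the unit disc. There $|y-y'|\le d(y,y')$ and $\cosh d(y,0)=(1+|y|^2)/(1-|y|^2)$.

The Riccati equation $m_L=v(L)-z-1/m_{L-1}$ gives, for a.e.\ $E\in\Sigma_\ac$,
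\begin{equation}\label{ricc}
m_L(E)=T(L,E)\,m_0(E)\in\cc_+.
\end{equation}

\subsection{Landauer-B\"uttiker formula}

Each reservoir is given by a self-adjoint operator $h_{l/r}$ and a unit vector $\psi_{l/r}$. With a real coupling constant $\kappa\neq0$, the Hamiltonian of the joint system is
\[
h_{\kappa,L}=h_l\oplus h_L\oplus h_r+\kappa\big(|\psi_l\rangle\langle\delta_1|+|\delta_1\rangle\langle\psi_l|+|\psi_r\rangle\langle\delta_L|+|\delta_L\rangle\langle\psi_r|\big).
\]
Let $f_{l/r}(z)=\kappa^2\langle\psi_{l/r},(h_{l/r}-z)^{-1}\psi_{l/r}\rangle$ and $\Sigma_{l/r}=\{E:\Im f_{l/r}(E)>0\}$. The transmission probability is (see~\cite[Section 2.1]{BJLP2})
\[
2\pi\cD_{\rm LB}(L,E)=4\,\Im f_l(E)\,\Im f_r(E)\,\big|\langle\delta_1,(h_{\kappa,L}-E-\i0)^{-1}\delta_L\rangle\big|^2.
\]
For $E\in\Sigma_l\cap\Sigma_r$ we set
\begin{equation}\label{zeta}
\zeta_l(E)=1/\overline{f_l(E)},\qquad\zeta_r(E)=f_r(E).
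\end{equation}
The next lemma is a standard computation, cf.~\cite{BJP}.

\begin{lemma}\label{trans}
For a.e.\ $E\in\Sigma_l\cap\Sigma_r$, one has $2\pi\cD_{\rm LB}(L,E)=[1+\rho(T(L,E)\zeta_l,\zeta_r)]^{-1}$.
\end{lemma}

\begin{proof}
Let $z\in\cc_+$ and let $u$ be the restriction of $(h_{\kappa,L}-z)^{-1}\delta_L$ to the sample. Eliminating the reservoir components shows that $u$ solves the eigenvalue equation at the sites $1,\dots,L$ if we put $u(0)=f_lu(1)$ and $u(L+1)=f_ru(L)+1$. Hence $u(1)=(p-f_rq)^{-1}$, where $(p,q)^T=T(L,z)(1,f_l)^T$. At $z=E+\i0$ we have $\bar p/\bar q=T(L,E)\zeta_l$, and this point has imaginary part $\Im f_l/|q|^2$. The claim now follows from~\eqref{hyp}.
\end{proof}

\subsection{Thouless formula}

The Thouless current is the Landauer-B\"uttiker current for reservoirs that continue the sample periodically~\cite{BJLP1}. Floquet theory gives $\sigma_L=\{E:|\tr T(L,E)|\le2\}$, so that
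\[
2\pi\cJ_{\rm Th}(L,A)=\int_A{\bf 1}_{[-2,2]}\big(\tr T(L,E)\big)\,\d E.
\]

\section{AC spectrum and the distribution of transfer matrices}\label{sec-ac}

Let $\nu$ be the spectral measure of $h$ and $\delta_1$.

\subsection{The size of transfer matrices}

We use the following result of~\cite{Ca,KR,Si}, which is Theorem~3.1 in~\cite{BJLP2}: for continuous $f$ with compact support,
\begin{equation}\label{carmona}
\lim_{L\to\infty}\frac1\pi\int_\rr f(E)\,\|T(L,E)(1,0)^T\|^{-2}\d E=\int_\rr f\,\d\nu.
\end{equation}
Parts (ii) and (iii) of the next lemma are due to~\cite{LS} and~\cite{SS}, respectively.

\begin{lemma}\label{size}
Let $A$ be a Borel set with $|A|<\infty$.
\begin{enumerate}[{\rm (i)}]
\item If $|A\cap\Sigma_\ac|=0$, then $\int_A\|T(L,E)\|^{-2}\d E\to0$ as $L\to\infty$.
\item If $A\subset\Sigma_\ac$ and $\epsilon>0$, there is $C$ such that, for every $L$, the quantities $\|T(L,E)\|$, $d(m_0(E),\i)$ and $d(m_L(E),\i)$ are at most $C$ on $A$ outside a set of measure $<\epsilon$.
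\item If $|\Sigma_\ac|>0$, then $v$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure $\nu$ is singular on $A$. Given $\epsilon>0$, there is therefore a compact $B\subset A$ with $\nu(B)=0$ and $|A\setminus B|<\epsilon$. By~\eqref{carmona}, $\limsup_L\int_B\|T(L,E)\|^{-2}\d E\le\pi\nu(B)=0$. Since $\|T(L,E)\|\ge1$, the rest of $A$ contributes less than $\epsilon$.

(ii) The entries of the first column of $T(L,E)$ are orthonormal polynomials for $\nu$. Up to sign, the nonzero entries of the second column are orthonormal polynomials for the spectral measure of $h^{(1)}$ and $\delta_2$. Hence
\[
\int_\rr\|T(L,E)\|^2\min\big(\Im m_0(E),\Im m_1(E)\big)\,\d E\le4\pi.
\]
The minimum is positive a.e.\ on $\Sigma_\ac$, so Chebyshev's inequality gives the bound on $\|T(L,E)\|$. By~\eqref{hyp} and~\eqref{ricc}, $d(m_L,\i)\le d(m_0,\i)+2\log\|T(L,E)\|$.

(iii) Apply (ii) to a bounded $A\subset\Sigma_\ac$ with $\epsilon=|A|/2>0$. For each $L\ge2$ there is $E\in A$ at which $T(L,E)$ and $T(L-1,E)$ both have norm at most $C$. Then $|v(L)-E|\le C^2$.
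\end{proof}

\subsection{Scattering coordinates}

Fix $\zeta\in\cc_+$. For a $2\times2$ matrix $g$ define
\[
\begin{bmatrix}p\\q\end{bmatrix}=g\begin{bmatrix}\bar\zeta\\1\end{bmatrix},\qquad
r=\frac{p+\i q}{p-\i q},\qquad t=\frac{2\sqrt{\Im\zeta}}{p-\i q}.
\]
The map $g\mapsto(p,q)$ is a homeomorphism from $G$ onto $\{\Im(p\bar q)=-\Im\zeta\}$. Since
\[
|p-\i q|^2-|p+\i q|^2=-4\,\Im(p\bar q),
\]
the map $g\mapsto(r,t)$ is a homeomorphism from $G$ onto $\{|r|^2+|t|^2=1,\ t\neq0\}$.

The stabilizer $K_\zeta\subset G$ of $\zeta$ is a circle group, whose elements multiply $(\bar\zeta,1)^T$ by the numbers of modulus one. Right multiplication by $K_\zeta$ therefore fixes $r$ and rotates $t$.

Let $r_L(z)$ and $t_L(z)$ be the coordinates of $T(L,z)$, and set
\[
s_L=\frac{m_L-\i}{m_L+\i},\qquad S(\zeta,\eta)=\{E\in\Sigma_\ac:d(m_0(E),\zeta)<\eta\}.
\]

\begin{lemma}\label{coord}
{\rm(i)} The functions $r_L,t_L,s_L$ are analytic and bounded by $1$ on $\cc_+$, and $t_L(z)\to0$ for each $z\in\cc_+$.

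{\rm(ii)} One has $|\overline{r_L(E)}-s_L(E)|\le\eta$ for a.e.\ $E\in S(\zeta,\eta)$.
\end{lemma}

\begin{proof}
(i) Let $u$ solve the eigenvalue equation at $z$ with $u(1)=\bar\zeta$ and $u(0)=1$, so that $(p,q)=(u(L+1),u(L))$. Summation by parts gives
\begin{equation}\label{wr}
-\Im(p\bar q)=\Im\zeta+\Im z\sum_{n=1}^L|u(n)|^2 .
\end{equation}
Hence $p-\i q\ne0$ and
\[
1-|r_L|^2=|t_L|^2\Big(1+\frac{\Im z}{\Im\zeta}\sum_{n=1}^L|u(n)|^2\Big).
\]
The sum diverges as $L\to\infty$, for otherwise $p\bar q\to0$, contradicting~\eqref{wr}. The assertion about $s_L$ is clear.

(ii) For real $E$, the numbers $\overline{r_L}$ and $s_L$ are the images of $T(L,E)\zeta$ and $T(L,E)m_0$ under the isometry $\zeta'\mapsto(\zeta'-\i)/(\zeta'+\i)$.
\end{proof}

We shall use the following fact several times.
\begin{quote}
(W) If uniformly bounded analytic functions on $\cc_+$ converge pointwise, then their boundary values converge weak-$*$ in $L^\infty(\rr)$ to the boundary value of the limit.
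\end{quote}
It holds because the Poisson kernels span a dense subspace of $L^1(\rr)$.

\subsection{Equidistribution}

For a function $F$ on $G$, let $\langle F\rangle_\zeta(g)=\int_{K_\zeta}F(gR)\,\d R$, where $\d R$ is the normalized Haar measure. By~\eqref{ricc}, $T(L,E)K_{m_0(E)}$ is the circle of all matrices in $G$ that send $m_0(E)$ to $m_L(E)$. The next theorem says that the transfer matrix is asymptotically uniformly distributed on this circle.

\begin{theorem}\label{equi}
Let $A\subset\Sigma_\ac$ be a Borel set with $|A|<\infty$. Let $F(E,g)$ be bounded on $A\times G$, measurable in $E$ and continuous in $g$. Then
\[
\lim_{L\to\infty}\int_A\Big[F\big(E,T(L,E)\big)-\langle F(E,\cdot)\rangle_{m_0(E)}\big(T(L,E)\big)\Big]\d E=0.
\]
\end{theorem}

\begin{proof}
If $gm_0=m_L$, then $2\log\|g\|\le d(m_0,\i)+d(m_L,\i)$. By Lemma~\ref{size}(ii), the circle $T(L,E)K_{m_0(E)}$ thus lies in a fixed compact set, except for $E$ in a set of arbitrarily small measure. We may therefore assume that $F$ vanishes for $g$ outside a compact set. Then $E\mapsto F(E,\cdot)$ is a limit of simple functions in $L^1(A;C_0(G))$. So it suffices to treat an $F\in C_0(G)$ that does not depend on $E$. Denote the integrand by $\Theta_L(E)$.

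Fix $\epsilon>0$ and $\zeta\in\cc_+$. In the coordinates $(r,t)$ attached to $\zeta$, the function $F$ extends continuously, by zero, to the sphere $|r|^2+|t|^2=1$. Choose a polynomial $P$ in $r,\bar r,t,\bar t$ with $|F-P|\le\epsilon$ on this sphere. Since $t\bar t=1-r\bar r$, the difference $P-\langle P\rangle_\zeta$ is a finite linear combination of monomials $t^cr^a\bar r^{\,b}$ with $c\ge1$ and of their complex conjugates.

On $S(\zeta,\eta)$, Lemma~\ref{coord}(ii) gives
\[
\big|t_L^c\,r_L^a\,\overline{r_L}^{\,b}-t_L^c\,r_L^a\,s_L^b\big|\le b\eta.
\]
By Lemma~\ref{coord}(i) and (W), $t_L^cr_L^as_L^b\to0$ weak-$*$. Furthermore, $\langle F\rangle_{\zeta'}\to\langle F\rangle_\zeta$ uniformly on $G$ as $\zeta'\to\zeta$, because $K_{g\zeta}=gK_\zeta g^{-1}$ and $F$ is uniformly continuous. Hence there is $\eta=\eta(\zeta,\epsilon)>0$ such that
\[
\limsup_{L\to\infty}\Big|\int_B\Theta_L\,\d E\Big|\le3\epsilon|B|\qquad\text{for all Borel }B\subset A\cap S(\zeta,\eta).
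\]
Countably many of the hyperbolic discs with center $\zeta$ and radius $\eta(\zeta,\epsilon)$ cover $\cc_+$. Partition $A$ accordingly. Since $\Theta_L$ is uniformly bounded, we get $\limsup_L|\int_A\Theta_L\,\d E|\le3\epsilon|A|$.
\end{proof}

\subsection{Right limits}

\begin{proposition}\label{right}
Let $A\subset\Sigma_\ac$ with $0<|A|<\infty$, and let $L_j\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item If $v(L_j+\cdot\,)\to v_*$ pointwise, then $m_*(E)\in\cc_+$ for a.e.\ $E\in A$, and $d(m_{L_j},m_*)\to0$ in measure on $A$.
\item If $d(m_{L_j},m_0)\to0$ in measure on $A$, then $v(L_j+\cdot\,)\to v$ pointwise.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{size}(iii), $v$ is bounded.

(i) The shifted operators converge strongly, so $s_{L_j}\to s_*=(m_*-\i)/(m_*+\i)$ on $\cc_+$. Fix $\zeta$, $\eta$ and a Borel set $B\subset A\cap S(\zeta,\eta)$. We claim that
\begin{equation}\label{L2}
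\limsup_{j\to\infty}\int_B|s_{L_j}-s_*|^2\d E\le4\eta|B|.
\end{equation}
By Montel's theorem, we may pass to a subsequence that realizes the upper limit and along which $r_{L_j}$ converges on $\cc_+$ to some $r_*$. Lemma~\ref{coord}(ii) and (W) give $|\overline{r_*}-s_*|\le\eta$ a.e.\ on $B$. So $|s_{L_j}-s_*|^2$ differs on $B$ by at most $4\eta$ from $(r_{L_j}-r_*)(s_{L_j}-s_*)$. This product tends to zero weak-$*$ by (W), which proves~\eqref{L2}.

Partitioning $A$ as in the previous proof and letting $\eta\to0$, we find that $s_{L_j}\to s_*$ in $L^2(A)$. Together with the bound on $d(m_L,\i)$ in Lemma~\ref{size}(ii), this gives (i).

(ii) Let $v_*$ be a pointwise limit point of the shifts. By (i), $m_*=m_0$ a.e.\ on $A$. By the boundary uniqueness theorem, $m_*=m_0$ on $\cc_+$. The Weyl function determines the potential, so $v_*=v$.
\end{proof}

\section{Asymptotics of the Landauer conductance}\label{sec-LB}

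In this section we prove~\eqref{LB}. We may assume that $A\subset\Sigma_l\cap\Sigma_r$. By Lemma~\ref{trans}, $2\pi\cD_{\rm LB}(L,E)=F(E,T(L,E))$, where
\[
F(E,g)=\frac2{1+\cosh d(g\zeta_l(E),\zeta_r(E))}.
\]
For each $E$, this function tends to zero as $\|g\|\to\infty$. By Lemma~\ref{size}(i), $\|T(L,\cdot)\|\to\infty$ in measure on $A\setminus\Sigma_\ac$. This set therefore contributes $o(1)$.

On $A\cap\Sigma_\ac$ we apply Theorem~\ref{equi}. Put $a=d(\zeta_l,m_0)$ and $b=d(m_L,\zeta_r)$. As $R$ runs through $K_{m_0}$, the point $T(L,E)R\zeta_l$ is uniformly distributed on the hyperbolic circle with center $m_L$ and radius $a$. By the hyperbolic law of cosines, the average of $F$ is
\[
\frac1{2\pi}\int_0^{2\pi}\frac{2\,\d\theta}{1+\cosh a\cosh b-\sinh a\sinh b\cos\theta}
=\frac2{\cosh a+\cosh b}=\frac1{1+\sinh^2\frac a2+\sinh^2\frac b2}.
\]
This is the integrand in~\eqref{LB}.\hfill$\Box$

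\section{Asymptotics of the Thouless conductance}\label{sec-Th}

\subsection{Periodic operators}

Let $\nu_L$ be the spectral measure of $\delta_1$ for the restriction of $h_{\per,L}$ to $\zz_+$. The following inequality is in the spirit of Deift and Simon~\cite{DS}.

\begin{proposition}\label{per}
For every Borel set $B$, one has $|\sigma_L\cap B|^2\le2\pi^2\nu_L(B)$.
\end{proposition}

\begin{proof}
For $z\in\cc_+$, let $u_\pm$ be the solutions of $h_{\per,L}u=zu$ that are square summable at $\pm\infty$, and put $M_\pm=u_\pm(1)/u_\pm(0)$. Then $M_+$ is the Borel transform of $\nu_L$, and
\[
\langle\delta_0,(h_{\per,L}-z)^{-1}\delta_0\rangle=(M_--M_+)^{-1}.
\]
The numbers $M_\pm$ are the two fixed points of $T(L,z)$, and $\pm\Im M_\pm>0$. For all but finitely many $E\in\sigma_L$ we have $|\tr T(L,E)|<2$. The fixed points are then non-real and conjugate, so the boundary value of the Green function is $\i/(2\,\Im M_+(E))$. The spectral measure of $\delta_0$ has mass one, and hence
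\[
\int_{\sigma_L}\frac{\d E}{\Im M_+(E)}\le2\pi.
\]
Also $\int_B\Im M_+(E)\,\d E\le\pi\nu_L(B)$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{cons}(b)}

On any finitely supported vector, the restriction of $h_{\per,L}$ to $\zz_+$ agrees with $h$ for large $L$. These vectors form a core for $h$, so the operators converge in the strong resolvent sense and $\nu_L\to\nu$ weakly. Proposition~\ref{per} then gives
\[
\limsup_{L\to\infty}|\sigma_L\cap B|^2\le2\pi^2\nu(B)\qquad\text{for closed }B.
\]
Let $\epsilon>0$, and choose $E_0$ with $\nu(\{|E|\ge E_0\})<\epsilon^2$. Choose a compact $B_0\subset[-E_0,E_0]\setminus\Sigma_\ac$ with $\nu(B_0)=0$ whose complement in this set has measure less than $\epsilon$. Taking $B=B_0\cup\{|E|\ge E_0\}$, we obtain $\limsup_L|\sigma_L\setminus\Sigma_\ac|\le(1+\sqrt2\pi)\epsilon$.\hfill$\Box$

\subsection{End of the proof of Theorem~\ref{main}}

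By Theorem~\ref{cons}(b), it suffices to prove~\eqref{Th} for $A\subset\Sigma_\ac$. Fix $E$, and conjugate by an element of $G$ that sends $m_0$ to $\i$. Then $K_{m_0}$ becomes the group of rotations $R_\theta$, and $T(L,E)$ becomes a matrix $g$ with $\rho(g\i,\i)=\rho(m_0,m_L)$. We have
\begin{gather*}
\tr(gR_\theta)=(g_{11}+g_{22})\cos\theta+(g_{12}-g_{21})\sin\theta,\\
(g_{11}+g_{22})^2+(g_{12}-g_{21})^2=\|g\|^2+\|g\|^{-2}+2=4\big(1+\rho(m_0,m_L)\big).
\end{gather*}
On the circle $T(L,E)K_{m_0}$, the trace is thus distributed as $2c\cos\theta$, with $\theta$ uniform and $c=\sqrt{1+\rho(m_0,m_L)}$. It lies in $[-2,2]$ with probability
\[
\frac2\pi\arcsin\frac1c=\frac2\pi\arccot\sqrt{\rho(m_0,m_L)}.
\]
It lies within $\epsilon$ of $\pm2$ with probability $O(\sqrt\epsilon)$, uniformly in $c\ge1$.

Now bound ${\bf 1}_{[-2,2]}$ from above and from below by continuous functions with values in $[0,1]$ that differ from it only within $\epsilon$ of $\pm2$. Apply Theorem~\ref{equi} to these functions of the trace, and let $\epsilon\to0$. This proves~\eqref{Th}.

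The last assertion of Theorem~\ref{main} follows from Proposition~\ref{right}(i) and bounded convergence.\hfill$\Box$

\subsection{Proof of Theorem~\ref{cons}(a) and (c)}

(a) By Lemma~\ref{size}(i) and Theorem~\ref{main}, (1) implies (2), (3) and (4). Suppose that (1) fails. By Lemma~\ref{size}(ii), there is $c>0$ such that, for each $L$, the function $\|T(L,E)\|^{-2}$ and the integrand of~\eqref{Th} exceed $c$ on at least half of $A\cap\Sigma_\ac$. If $A\subset\Sigma_l\cap\Sigma_r$, the same is true of the integrand of~\eqref{LB}. So (2), (3) and (4) fail.

(c) The function $\frac2\pi\arccot\sqrt\rho$ is strictly decreasing in $\rho$ and equals $1$ at $\rho=0$. By~\eqref{Th}, $|\sigma_{L_j}\cap A|\to|\Sigma_\ac\cap A|$ if and only if $d(m_{L_j},m_0)\to0$ in measure on $A\cap\Sigma_\ac$. Now apply Proposition~\ref{right}.\hfill$\Box$

{\bf Remark.} Consider a Jacobi matrix $(hu)(n)=-a_nu(n+1)-a_{n-1}u(n-1)+v(n)u(n)$ with bounded $a_n>0$. Let $a_0>0$ be the hopping that joins consecutive copies of the sample in $h_{\per,L}$. Take as one-step transfer matrices
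\[
\frac1{a_{n-1}}\begin{bmatrix}v(n)-z&-a_{n-1}^2\\1&0\end{bmatrix}:\quad
\begin{bmatrix}a_{n-1}u(n)\\u(n-1)\end{bmatrix}\mapsto\begin{bmatrix}a_nu(n+1)\\u(n)\end{bmatrix},
\]
and replace $m_L$ by $a_L^2m_L$ and $\zeta_l$ by $a_0^2/\overline{f_l}$. Then~\eqref{ricc}, Lemma~\ref{trans} and~\eqref{wr} are unchanged. Formula~\eqref{carmona} (see~\cite{Si}) and the inequalities in Lemma~\ref{size}(ii) and Proposition~\ref{per} change only by constant factors. Hence~\eqref{LB}, \eqref{Th} and Theorem~\ref{cons}(a),(b) hold for Jacobi matrices, with the same proofs.

\section{Failure of Schr\"odinger Conjecture II}\label{sec-counter}

\subsection{Setting}

Assume that $\sum w(n)^2=\infty$. For $j\ge0$ let
\[
D_j=\{n:2^j<n\le2^{j+1}\},\qquad\epsilon_j=\min\big(w(2^{j+1}),2^{-j/2}\big).
\]
By Cauchy condensation, $\sum_j2^j\epsilon_j^2=\sum_j\min(2^jw(2^{j+1})^2,1)=\infty$. After decreasing $w$, we may therefore assume that $w=\epsilon_j$ on $D_j$.

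Write $E=-2\cos k$ with $k\in(0,\pi)$, and identify $\cc_+$ with the unit disc by $y=(\zeta-\e^{\i k})/(\zeta-\e^{-\i k})$. The free step $\zeta\mapsto-E-1/\zeta$ becomes multiplication by $\omega=\e^{-2\i k}$. The translation $\zeta\mapsto\zeta+v(n)$ adds $\lambda_n=v(n)/(2\i\sin k)$ to $1/(1-y)$. The $n$-th transfer matrix thus acts as the isometry
\[
\Phi_n(y)=\Psi(\lambda_n,\omega y),\qquad\Psi(\lambda,y)=y+\frac{\lambda(1-y)^2}{1+\lambda(1-y)}.
\]
For small imaginary $\lambda$, and uniformly in $|y|\le1$,
\begin{align}
\Psi(\lambda,y)&=y+\lambda(1-y)^2+O(|\lambda|^2),\label{E1}\\
\Psi(\lambda,y)&=y+\lambda-2\lambda y-\lambda^2+O\big(|\lambda||y|^2+|\lambda|^2|y|+|\lambda|^3\big),\label{E2}\\
1-|\Psi(\lambda,y)|^2&=(1-|y|^2)\,|1+\lambda(1-y)|^{-2}.\label{E3}
\end{align}
A \emph{trajectory} is a sequence in the open disc with $y_n=\Phi_n(y_{n-1})$. The hyperbolic distance between two trajectories does not depend on $n$. We denote by $y_n^0$ the trajectory with $y_0^0=0$.

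We call a compact interval $J\subset(0,\pi)$ \emph{admissible} if
\[
k+\ell\xi\notin\pi\zz\qquad\text{for all }k,\xi\in J\text{ and }\ell\in\{-2,0,1,2\}.
\]
Such an interval does not contain $\pi/2$. Every point of $(0,\pi)$ other than $\pi/3$, $\pi/2$, $2\pi/3$ is interior to an admissible interval.

The potential is built from the following two propositions.

\begin{proposition}\label{escape}
Let $v$ be given on $[1,N]$, and let $\eta>0$. One can choose $L>N$ and the values of $v$ on $(N,L]$, with $|v|\le w$ there, so that $\int_0^\pi(1-|y_L^0|^2)^{1/2}\d k<\eta$.
\end{proposition}

\begin{proposition}\label{return}
Let $J$ be admissible, $N\ge1$, $M>0$ and $0<\eta<1/2$. One can choose $L>N$, the values of $v$ on $(N,L]$ with $|v|\le w$ there, and a set $J'\subset J$ with $|J\setminus J'|<\eta$, so that the following holds. For every $k\in J'$, every trajectory with $d(y_N,0)\le M$ satisfies $|y_n|<2\eta$ for some $n\in(N,L]$.
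\end{proposition}

\subsection{Proof of Proposition~\ref{escape}}

For $n>N$, take $v(n)=\pm w(n)$ with independent fair signs. Fix $k\ne\pi/2$, and put $\beta_n=w(n)/(2\sin k)$, $y_n=y_n^0$ and $q_n=(1-|y_n|^2)^{1/2}$. By~\eqref{E3}, with $y=\omega y_{n-1}$, the average of $q_n/q_{n-1}$ over the $n$-th sign is
\[
\frac12\sum_\pm|1\pm\i\beta_n(1-y)|^{-1}
=1+\beta_n^2\Big(-\frac12+\frac{|y|^2}4+\Re\big(y-\tfrac34y^2\big)\Big)+O(\beta_n^4).
\]
Here $-\frac12+\frac14|y|^2\le-\frac14$. To remove the oscillating term, let
\[
U(y)=\Re\Big(\frac{\omega y}{1-\omega}-\frac34\,\frac{\omega^2y^2}{1-\omega^2}\Big),\qquad W_n=q_n\big(1+\beta_n^2U(y_n)\big).
\]
Then $U(y_{n-1})-U(y)=\Re(y-\frac34y^2)$ and $U(y_n)=U(y)+O(\beta_n)$. For large $n$ we have $W_n\ge q_n/2$, and the average of $W_n$ over the $n$-th sign is at most
\[
q_{n-1}\Big(1-\tfrac14\beta_n^2+\beta_n^2U(y_{n-1})+O(\beta_n^3)\Big)
\le W_{n-1}\Big(1-\tfrac15\beta_n^2+C(\beta_{n-1}^2-\beta_n^2)\Big).
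\]
The sequence $\beta_n^2$ is non-increasing and not summable, so ${\mathbb E}\,q_n\to0$. By dominated convergence, ${\mathbb E}\int_0^\pi q_L\,\d k<\eta$ for large $L$. Some choice of signs then has the required property.\hfill$\Box$

\subsection{An adiabatic lemma}

Near a resonance, the dynamics will be governed by the Riccati form of the Landau-Zener equation,
\begin{equation}\label{ode}
\dot x=-\i\big(1+2s(t)x+x^2\big),\qquad s(t)=s_0-\delta t.
\end{equation}
Its flow preserves the unit disc, since $\frac{\d}{\d t}|x|^2=-2(1-|x|^2)\,\Im x$. For frozen $s>1$, the solutions rotate about a center that moves to the unit circle as $s\downarrow1$. For small $\delta$, the hyperbolic radius of the rotation stays bounded, so the orbit must at some moment sweep across the origin.

\begin{lemma}\label{adiab}
For $M>0$ and $0<\eta<1/2$ there is $\delta_0(M,\eta)>0$ with the following property. If $0<\delta\le\delta_0$ and $s_0>1/\eta$, then every solution of~\eqref{ode} with $d(x(0),0)\le M$ satisfies $|x(t)|\le\eta$ at some time $t\ge0$ with $s(t)>0$.
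\end{lemma}

\begin{proof}
Put $X_0=(1+|x|^2)/(1-|x|^2)$ and $X_1+\i X_2=2x/(1-|x|^2)$. Then $X_0^2=1+X_1^2+X_2^2$, and~\eqref{ode} becomes
\[
\dot X_0=-2X_2,\qquad\dot X_1=2sX_2,\qquad\dot X_2=-2(X_0+sX_1).
\]
For $s>1$ let
\[
\Omega=\sqrt{s^2-1},\qquad I=\frac{sX_0+X_1}\Omega,\qquad Y=\frac{X_0+sX_1}\Omega,\qquad\gamma=\frac\delta{2\Omega^3}.
\]
We have $I>0$ and $I^2=1+Y^2+X_2^2$, so $|X_2|\le I$. Differentiation gives $\dot I=\delta(X_0+sX_1)/\Omega^3=-\gamma\dot X_2$. Hence $\tilde I=I+\gamma X_2$ has derivative $\dot\gamma X_2$, where $\dot\gamma>0$.

As long as $\gamma\le1/2$, we have $I/2\le\tilde I\le3I/2$, and the derivative of $\tilde I$ is at most $2\dot\gamma\tilde I$. Thus $I(t)\le3\e I(0)$. Since $s_0>2$, we also have $I(0)\le\sqrt3\cosh M$. Set $\Omega_*=(15\cosh M)^{-1}$ and require $\delta_0\le\Omega_*^3$. We conclude that
\[
I(t)\le1/\Omega_*\qquad\text{as long as }\Omega(t)\ge\Omega_*.
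\]
When $\Omega$ reaches $\Omega_*$, this gives $\Omega I\le1<s$. So there is a first time $t_*\ge0$ at which $\Omega I\le s$, and $\Omega(t_*)\ge\Omega_*$. The inequality $\Omega I\le s$ reads $s(X_0-1)\le-X_1$, and it implies $|x(t_*)|\le1/s(t_*)$. If $s(t_*)\ge1/\eta$, we are done.

Otherwise $t_*>0$, and so $\Omega I=s$ at time $t_*$. Consider the equation with $s$ frozen at $s(t_*)$. Under this flow $I$ is constant, $\dot Y=2\Omega X_2$ and $\dot X_2=-2\Omega Y$. Each level set of $I$ is therefore a single orbit, of period $\pi/\Omega\le\pi/\Omega_*$. The origin also satisfies $\Omega I=s$. So the frozen solution starting from $x(t_*)$ reaches the origin within time $\pi/\Omega_*$.

During this time, the true and frozen vector fields differ on the disc by at most $2\pi\delta/\Omega_*$, and the frozen one has Lipschitz constant at most $2+2/\eta$. By Gronwall's inequality, the true solution comes within $C(M,\eta)\delta$ of the origin, at a time when $s\ge1-\pi\delta/\Omega_*$. It remains to take $\delta_0$ small.
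\end{proof}

\subsection{Proof of Proposition~\ref{return}}

We use three parameters, fixed in the order $\delta$, $\Lambda$, $j_0$. Take $\delta\in(0,1)$ with $16\delta\le\delta_0(M+1,\eta)$. The number $\Lambda>1$ and the integer $j_0$ will be taken large, independently of $k$ and of the trajectory.

{\bf The potential.} Let $n_0=2^{j_0}>N$, $\xi_{n_0}=\min J$ and $\phi_{n_0}=0$. For $n>n_0$ put
\[
\xi_n=\xi_{n-1}+\delta w(n)^2,\qquad\phi_n=\phi_{n-1}+2\xi_n.
\]
Since $w\notin\ell^2$, there is a last index $L$ with $\xi_L\le\max J$. Define
\[
v(n)=0\quad(N<n\le n_0),\qquad v(n)=w(n)\cos\phi_n\quad(n_0<n\le L).
\]
Let $\theta_j=2^{-j/4}$, so that $\epsilon_j\le\theta_j^2$, and let
\[
J'=J\setminus\bigcup_{j\ge j_0}[\xi_{2^j},\xi_{2^j}+\theta_j].
\]
Then $|J\setminus J'|\le7\theta_{j_0}<\eta$ for large $j_0$.

Fix $k\in J'$ and a trajectory with $d(y_N,0)\le M$. The free steps are rotations, so $d(y_{n_0},0)\le M$. Put $\Delta_n=k-\xi_n$. Let $j_*\ge j_0$ be the largest index with $\Delta_{2^{j_*}}\ge0$, and write $\epsilon=\epsilon_{j_*}$. By the definition of $J'$,
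\begin{equation}\label{sep}
\Delta_{2^j}>\theta_j\qquad(j_0\le j\le j_*).
\end{equation}
We require $(\Lambda+1)\theta_{j_0}<1$, which gives $\Delta_{2^{j_*}}>(\Lambda+1)\epsilon$. Let $n_1$ be the last index with $\Delta_n\ge\Lambda\epsilon$, and $n_2$ the last index with $\Delta_n\ge0$. Both lie in $D_{j_*}$, and
\[
n_1\le n_2\le L,\qquad\Lambda\epsilon\le\Delta_{n_1}\le(\Lambda+1)\epsilon.
\]

{\bf Step 1: before the resonance.} We show that $d(y_{n_1},0)\le M+1$. The method is to construct an approximate trajectory that stays near the origin. In this step, constants depend only on $J$.

For $j_0-1\le j\le j_*$, let $\mu_j$ be the maximum of $w(n)/\Delta_n$ over $D_j\cap[n_0,n_1]$. Then $\mu_{j_*}\le1/\Lambda$, and~\eqref{sep} gives $\mu_j\le2\theta_{j+1}$ for $j<j_*$. Hence
\[
\mu:=\sum_j\mu_j\le\Lambda^{-1}+14\,\theta_{j_0},
\]
which we can make as small as we please.

Let $b(\phi)=\cos\phi/(2\i\sin k)$, so that $\lambda_n=w(n)b(\phi_n)$. For $\xi\in J$ with $\Delta=k-\xi>0$, define trigonometric polynomials $Z_1,Z_2$ in $\phi$ by
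\begin{align*}
Z_1(\xi,\phi)-\omega Z_1(\xi,\phi-2\xi)&=b(\phi),\\
Z_2(\xi,\phi)-\omega Z_2(\xi,\phi-2\xi)&=-2\omega\,b(\phi)Z_1(\xi,\phi-2\xi)-b(\phi)^2.
\end{align*}
The first equation involves the modes $\e^{\i\ell\phi}$ with $\ell=\pm1$, and the second those with $\ell=0,\pm2$. Each is solved by dividing the $\ell$-th coefficient by $1-\e^{-2\i(k+\ell\xi)}$. By admissibility, these divisors are bounded away from zero, except for $\ell=-1$. That divisor has modulus $2\sin\Delta\ge\Delta$. So $Z(a,\xi,\phi)=aZ_1+a^2Z_2$ satisfies, for $0\le a\le1$,
\begin{equation}\label{Z}
|Z|\le\frac{Ca}\Delta,\qquad|\partial_aZ|\le\frac C\Delta,\qquad|\partial_\xi Z|\le\frac{Ca}{\Delta^2}.
\end{equation}
Put $\hat y_n=Z(w(n),\xi_n,\phi_n)$ for $n_0\le n\le n_1$, and $y_n'=Z(w(n),\xi_n,\phi_{n-1})$ for $n_0<n\le n_1$. These points have modulus at most $C\mu$. The expansion~\eqref{E2} and the equations for $Z_1,Z_2$ give
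\[
|\Phi_n(y_n')-\hat y_n|\le C\frac{w(n)^3}{\Delta_n^2},
\]
while~\eqref{Z} gives
\[
|y_n'-\hat y_{n-1}|\le C\frac{w(n)^3}{\Delta_n^2}+C\frac{w(n-1)-w(n)}{\Delta_{n-1}}.
\]
For small $\mu$, all the points involved lie in $\{|y|\le1/2\}$, where the hyperbolic and Euclidean distances are comparable. Since each $\Phi_n$ is an isometry, the errors simply add:
\[
d(y_{n_1},\hat y_{n_1})\le d(y_{n_0},\hat y_{n_0})+C\sum_{n_0<n\le n_1}\Big(\frac{w(n)^3}{\Delta_n^2}+\frac{w(n-1)-w(n)}{\Delta_{n-1}}\Big).
\]
The second summand vanishes unless $n=2^j+1$, and then it is at most $\mu_{j-1}$. For the first, note that $\Delta_{n-1}-\Delta_n=\delta w(n)^2\le\Delta_n$, and so
\[
\frac{w(n)^3}{\Delta_n^2}\le\frac{2w(n)}\delta\Big(\frac1{\Delta_n}-\frac1{\Delta_{n-1}}\Big).
\]
The sum of these terms over $D_j\cap(n_0,n_1]$ telescopes and is at most $2\mu_j/\delta$. Altogether, $d(y_{n_1},0)\le M+C\mu/\delta$.

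We now fix $\Lambda$ so large that $4\Lambda\min_{k\in J}\sin k>1/\eta$ and that, for all large $j_0$, the number $\mu$ is small enough for the above estimates and $C\mu/\delta\le1$.

{\bf Step 2: the approach to the resonance.} In this step, constants may depend on $J$, $\delta$ and $\Lambda$, but not on $j_0$. For $n_1\le n\le n_2$ put
\[
\tau=\frac\epsilon{4\sin k},\qquad s_n=\frac{\Delta_n}\tau,\qquad x_n=\e^{\i\phi_n}y_n.
\]
Then $\lambda_n=-\i\tau(\e^{\i\phi_n}+\e^{-\i\phi_n})$ and $s_n=s_{n_1}-\delta'\tau(n-n_1)$, where
\[
\delta'=16\delta\sin^2k\le\delta_0(M+1,\eta),\qquad1/\eta<s_{n_1}\le4(\Lambda+1).
\]
In particular, $\Delta_n=O(\tau)$ and $\tau(n_2-n_1)\le s_{n_1}/\delta'=O(1)$. Since $\e^{\i\phi_n}\omega y_{n-1}=\e^{-2\i\Delta_n}x_{n-1}$, the expansion~\eqref{E1} gives
\[
x_n-x_{n-1}=-\i\tau\big(1+2s_nx_{n-1}+x_{n-1}^2+P(\phi_n,x_{n-1})\big)+O(\tau^2),
\]
with $P(\phi,x)=\e^{2\i\phi}-4x\cos\phi+x^2\e^{-2\i\phi}$.

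Admissibility keeps $\e^{2\i k}$ and $\e^{4\i k}$ away from $1$. So there is a polynomial $Q$ in $x$ and $\e^{\pm\i\phi}$, with bounded coefficients, such that
\[
Q(\phi,x)-Q(\phi-2k,x)=P(\phi,x).
\]
Because $\phi_n-\phi_{n-1}=2k+O(\tau)$, the sequence $\tilde x_n=x_n+\i\tau Q(\phi_n,x_n)$ satisfies
\[
\tilde x_n-\tilde x_{n-1}=-\i\tau\big(1+2s_n\tilde x_{n-1}+\tilde x_{n-1}^2\big)+O(\tau^2).
\]
This is the Euler scheme of step $\tau$ for~\eqref{ode}, with parameters $s_0=s_{n_1}$ and $\delta'$, and with local error $O(\tau^2)$. Let $x(t)$ be the solution with $x(0)=x_{n_1}$. The time interval is bounded, and so are $\tilde x_n$ and $x(t)$. The discrete Gronwall inequality therefore gives
\[
x_n=x\big(\tau(n-n_1)\big)+O(\tau)\qquad(n_1\le n\le n_2).
\]
By Step~1 and Lemma~\ref{adiab}, there is $t\ge0$ with $s(t)>0$ and $|x(t)|\le\eta$. The index $n=n_1+\lfloor t/\tau\rfloor$ has $\Delta_n>0$, so $n\le n_2$ and $|y_n|=|x_n|\le\eta+O(\tau)$. Since $\tau=O(2^{-j_0/2})$, a large enough $j_0$ gives $|y_n|<2\eta$.\hfill$\Box$

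\subsection{Proof of Theorem~\ref{counter}}

(a) Choose admissible intervals $J_1,J_2,\dots$ so that every $k\in(0,\pi)\setminus\{\pi/3,\pi/2,2\pi/3\}$ belongs to infinitely many of them. Set $v(1)=0$ and proceed in stages. At stage $p$, with $v$ already defined on $[1,N]$, apply Proposition~\ref{return} with
\[
J=J_p,\qquad\eta=2^{-p-1},\qquad M=p+\max_{k\in J_p}d(y_N^0,0).
\]
This produces a set $J_p'$. Then apply Proposition~\ref{escape} with the same $\eta$, and let $L_p$ be the length reached. The resulting potential satisfies $|v|\le w$ and $v(n)\to0$.

The integrals $\int_0^\pi(1-|y_{L_p}^0|^2)^{1/2}\d k$ are summable in $p$, so $|y_{L_p}^0|\to1$ for a.e.\ $k$. Thus $\|T(L_p,E)\|\to\infty$ for a.e.\ $E\in(-2,2)$, and Theorem~\ref{cons}(a) gives $|\Sigma_\ac\cap(-2,2)|=0$. The essential spectrum of $h$ is $[-2,2]$, and hence $\sp_\ac(h)=\emptyset$.

By the Borel-Cantelli lemma, a.e.\ $k$ belongs to infinitely many of the sets $J_p'$. Fix such a $k$ for which, in addition, $k/\pi$ is irrational and $|y_{L_p}^0|\to1$. Let $(y_n)$ be any trajectory. Then $|y_{L_p}|\to1$. The choice of $M$ makes Proposition~\ref{return} applicable to this trajectory once $p\ge d(y_0,0)$, so $\liminf_n|y_n|=0$.

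Since $y_n=\omega y_{n-1}+o(1)$, the set of limit points of $(y_n)$ contains points of every modulus in $[0,1]$. This set is closed and invariant under the irrational rotation $\omega$, so it is the whole closed disc. In terms of the half-plane, we have shown that for a.e.\ $E\in(-2,2)$,
\begin{equation}\label{dense}
\liminf_{L\to\infty}d\big(T(L,E)\zeta,\zeta'\big)=0\qquad\text{for all }\zeta,\zeta'\in\cc_+.
\end{equation}
Taking $\zeta=\zeta'=\i$ in~\eqref{dense} gives $\liminf_L\|T(L,E)\|=1$, by~\eqref{hyp}. Taking $\zeta=\zeta_l(E)$ and $\zeta'=\zeta_r(E)$ gives $\limsup_L2\pi\cD_{\rm LB}(L,E)=1$, by Lemma~\ref{trans}.

Finally, take $\zeta=\zeta'=\e^{\i k}$. Then the sequence $T(L,E)$ has a limit point $g\in K_{\e^{\i k}}$. Let $T_0\in K_{\e^{\i k}}$ be the free one-step matrix. Since $v(n)\to0$, the matrix $T_0g$ is a limit point too. At least one of $g$ and $T_0g$ differs from $\pm1$, and its trace then lies in $(-2,2)$. Hence $E\in\sigma_L$ for infinitely many $L$.

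(b) For $v\in\ell^2$ one has $\Sigma_\ac=[-2,2]$ by~\cite{DK,KS}, and $\Sigma_\ac\subset{\mathfrak S}_1$ by~\cite{LS}. Let $|E|>2$. There are $c>0$ and $N$ such that $|v(n)-E|\ge2+c$ for $n\ge N$. The solution with $u(N-1)=0$ and $u(N)=1$ then satisfies $|u(n+1)|\ge(1+c)|u(n)|$ for $n\ge N$. So $\|T(L,E)\|\to\infty$ and $E\notin{\mathfrak S}_1$.\hfill$\Box$

\end{document}
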